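\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Endol}{endol}
\newcommand{\md}{\hbox{-}\mathrm{mod}}
\newcommand{\HH}{\mathcal{H}}

\title{\bf\Large A short proof of the representation embedding theorem for algebras of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bautista, P\'erez and Salmer\'on proved that the module category of a representation-infinite algebra over a perfect field receives a representation embedding from the modules over a bounded principal ideal domain. We give a short proof, which starts from the same classical input and replaces ditalgebras and the theory of hereditary algebras by one minimal choice and a Galois descent. The domain we obtain is commutative, and the embedding multiplies the endolength of every indecomposable by the same constant.
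\end{abstract}

\section{Introduction}

Fix a perfect field $k$. Its action on all our algebras and bimodules is central. For a $k$-algebra $\Sigma$, we write $\Sigma\md$ for the category of finite-dimensional left $\Sigma$-modules. The \emph{endolength} $\Endol(M)$ of a module $M$ is its length over its endomorphism ring. The algebra $\Sigma$ is \emph{$e$-discrete} if each endolength is attained by only finitely many isoclasses of indecomposables in $\Sigma\md$. A principal ideal domain is \emph{bounded} if every non-zero one-sided ideal contains a non-zero two-sided ideal; the commutative ones are always bounded.

\begin{definition}
A $k$-linear exact functor $G:\Gamma\md\to\Lambda\md$ is a \emph{representation embedding} if it takes indecomposables to indecomposables and $G(N)\cong G(N')$ implies $N\cong N'$. It \emph{controls endolength of indecomposables} if there are constants $\alpha,\beta\in\mathbb N$ with
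$$\Endol(N)\leq \alpha\,\Endol(G(N))\quad\hbox{and}\quad \Endol(G(N))\leq\beta\,\Endol(N)$$
for all indecomposable $N$.
\end{definition}

We prove the following. Its first assertion is the main result (1.6) of \cite{BPS}, and the second one is a refinement given by our proof.

\begin{theorem}\label{main}
For each finite-dimensional $k$-algebra $\Lambda$ of infinite representation type, there are a bounded principal ideal domain $\Gamma$, not $e$-discrete, and a $\Lambda$-$\Gamma$-bimodule $Z$, free of finite rank $r$ over $\Gamma$, such that
$$G=Z\otimes_\Gamma-:\Gamma\md\longrightarrow\Lambda\md$$
is a representation embedding which controls endolength of indecomposables.

Moreover, we can take for $\Gamma$ a localization of $K[x]$, where $K$ is a finite field extension of $k$, in such a way that $\Endol(G(N))=r\,\Endol(N)$ for every indecomposable $N\in\Gamma\md$.
\end{theorem}

The endolength version of the second Brauer--Thrall conjecture, \cite[(1.8)]{BPS}, follows at once, with the endolengths in arithmetic progression.

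\begin{corollary}\label{ebt}
With $\Lambda$ and $r$ as above, for every $n\geq1$ there are infinitely many non-isomorphic indecomposables in $\Lambda\md$ with endolength $rn$.
\end{corollary}

For algebraically closed fields, Bongartz \cite{Bo2} constructed an embedding of $k[x]\md$, with an explicit bound on the rank, from the structure theory of minimal representation-infinite algebras. Enomoto \cite{En} extended his constructions to modules of infinite dimension. Neither result is used here. The proof in \cite{BPS} reduces Drozd's ditalgebra to a minimal hereditary algebra by induction on a norm, keeping track of endolength through each reduction functor. It then treats the tame and the wild minimal algebras separately, using work of Dlab--Ringel and Crawley-Boevey, and finishes with Ore localization. We need none of these steps; in particular we bypass, and do not reprove, the intermediate result \cite[(1.4)]{BPS} on minimal algebras.

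The passage to projective presentations below is due to Drozd \cite{D}. The argument of \S\ref{pencil} is a coordinate-free form of Belitskii's algorithm, see \cite{Se}, stopped at its first parameter. Its three alternatives correspond to the regularization, edge and loop steps of the Kiev school \cite{RK,D}. Recovering morphisms modulo a nilpotent ideal is the method of \cite[\S3]{Bo2} and \cite[\S2]{En}. Lengths of Galois orbits in a one-parameter family, which we use for finite fields, were used for another purpose by Chang and Tang \cite{CT}. Our contribution is the closure condition (\ref{stage})(2), which lets a single minimal choice replace the iteration of reductions, and the descent to a commutative domain in \S\S\ref{conj}--\ref{emb}.

\section{Strategy for the proof of theorem (\ref{main})}

Let $L$ be an algebraic closure of $k$, and set $A=L\otimes_k\Lambda$. Apart from textbook algebra, we quote only the following classical theorem of Bautista and Bongartz \cite{Ba,Bo1}.

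\begin{theorem}\label{bt}
A finite-dimensional algebra of infinite representation type over an algebraically closed field has, in some dimension, infinitely many non-isomorphic indecomposable modules.
\end{theorem}

This input is also taken for granted in \cite{BPS}: it is the algebraically closed case of the fact, quoted at the start of that paper, that algebras of infinite type are not $e$-discrete. It is a consequence of (\ref{main}), so every proof of (\ref{main}) must either use it or reprove it. It applies to $A$ by the easy half of \cite[(3.3)]{JL}, which we recall.

\begin{lemma}\label{base}
If $\Lambda$ has infinite representation type, so does $A$.
\end{lemma}

\begin{proof}
Let $N,N'\in\Lambda\md$ be non-isomorphic indecomposables. Every composition $N\to N'\to N$ lies in $\rad\End_\Lambda(N)$. Hence every endomorphism of $L\otimes_kN$ which factors through $L\otimes_kN'$ lies in the nilpotent ideal $L\otimes_k\rad\End_\Lambda(N)$. So $L\otimes_kN$ and $L\otimes_kN'$ have no common indecomposable summand, and infinitely many indecomposable $\Lambda$-modules yield infinitely many indecomposable $A$-modules.
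\end{proof}

The first step of the proof, in \S\ref{pencil}, is the following statement.

\begin{proposition}\label{closed}
Suppose that a finite-dimensional $L$-algebra $A$ has infinitely many non-isomorphic modules of some dimension. Then there are $0\neq h\in L[x]$ and an $A$-$L[x]_h$-bimodule $Y$, free of finite rank $r$ over $L[x]_h$, such that the $A$-modules
$$M(c,n)=Y/Y(x-c)^n\qquad(c\in L,\ h(c)\neq0,\ n\geq1)$$
are indecomposable and pairwise non-isomorphic.
\end{proposition}

The bimodule $Y$ is defined over a finite extension $K$ of $k$, but restriction of scalars from $K$ to $k$ may decompose or identify members of this family. In \S\ref{conj} we find infinitely many parameters $c$ for which the Galois conjugates of the $M(c,n)$ are as distinct as possible. In \S\ref{emb} we obtain $\Gamma$ by discarding all the other points.

\section{Reduction to a pencil}\label{pencil}

In this section, unadorned tensor products are taken over $L$. Let $E$ be a finite-dimensional $L$-algebra and $B$ a finite-dimensional $E$-$E$-bimodule, with $L$ acting centrally. For $s\in E$ and $a\in B$, put $[s,a]=sa-as$. The group of units $E^\times$ acts on $B$ by conjugation.

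\begin{definition}\label{stage}
A \emph{stage} is a triple $(S,V,a)$, where $S$ is a subalgebra of $E$ containing $1$, $V$ is an $S$-$S$-subbimodule of $B$, and $a\in B$, such that
\begin{enumerate}
\item[(1)] $[S,a]\subseteq V$;
\item[(2)] every subspace $F\subseteq E$ with $[F,a]\subseteq FV+VF$ is contained in $S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{refine}
Let $(S,V,a)$ be a stage, $a'\in a+V$, and $U$ an $S$-$S$-subbimodule of $V$. Put $S'=\{s\in S\mid [s,a']\in U\}$. Then $(S',U,a')$ is a stage. In particular, so is $(S,V,a')$.
\end{lemma}

\begin{proof}
The rule $[st,a']=s[t,a']+[s,a']t$ shows that $S'$ is a subalgebra. Suppose that $[F,a']\subseteq FU+UF$. Since $a'-a\in V$, we get $[F,a]\subseteq FV+VF$, so $F\subseteq S$. Then $FU+UF\subseteq U$, so $F\subseteq S'$. Finally, $U=V$ gives $S'=S$.
\end{proof}

\begin{lemma}\label{minimal}
Assume that $E^\times$ has infinitely many orbits in $B$. Then there are a stage $(S,V,a)$, a subbimodule $U\subset V$, an idempotent $e\in S$, and an element $b\in eVe\setminus U$, such that:
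\begin{enumerate}
\item[(1)] $[S,a]\subseteq U$ and $ea=ae$;
\item[(2)] $eSe$ is local, and its residue map $\chi:eSe\to L$ satisfies $sb\equiv\chi(s)b\equiv bs$ modulo $U$, for all $s\in eSe$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triple $(E,B,0)$ is a stage. Among the stages such that $a+V$ meets infinitely many $E^\times$-orbits, choose one with $\dim V$ minimal. Then $V\neq0$. Let $U$ be a maximal proper $S$-$S$-subbimodule of $V$. The simple bimodule $T=V/U$ is annihilated on both sides by $J=\rad S$. Consider the derivation
$$\delta:S\longrightarrow T,\qquad \delta(s)=[s,a]+U.$$
For $s\in S^\times$ and $v\in V$, we have $s(a+v)s^{-1}=a+[s,a]s^{-1}+svs^{-1}$. So $S^\times$ permutes the cosets of $U$ in $a+V$. If we index them by $T$, the action is
$$s*t=\delta(s)s^{-1}+sts^{-1}.$$
By (\ref{refine}) and minimality, each coset meets only finitely many $E^\times$-orbits, and conjugate cosets meet the same ones. Hence \emph{the action $*$ has infinitely many orbits.}

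Since $JT=TJ=0$, the restriction of $\delta$ to $J$ is a morphism of bimodules, and $(1+j)*t=t+\delta(j)$ for $j\in J$. If $\delta(J)=T$, there would be only one orbit. Thus $\delta(J)=0$, and $\delta$ is a derivation of $S/J=\prod_iM_{n_i}(L)$. Derivations of such an algebra into a bimodule are inner. So, after changing $a$ by an element of $V$, we have $\delta=0$. That is, $[S,a]\subseteq U$, and $*$ is conjugation.

The simple bimodule $T$ is a space of $n_i\times n_j$ matrices, with the $i$-th factor of $S/J$ acting on the left and the $j$-th one on the right. The map $S^\times\to(S/J)^\times$ is onto. If $i\neq j$, the orbits would be classified by rank and would be finite in number. Therefore $i=j$. Lift a rank one idempotent of the $i$-th factor to an idempotent $e\in S$. Then $eSe/eJe=L$ and $eTe\neq0$, so any $b\in eVe\setminus U$ satisfies (2).

Finally, $ea(1-e)=e[e,a]$ and $(1-e)ae=-[e,a]e$ belong to $U$. Subtracting them from $a$ preserves $[S,a]\subseteq U$ and gives $ea=ae$.
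\end{proof}

Keep these data, and put $a_0=eae$. For $W\in L[x]\md$, consider the pencil
$$u_W=a_0\otimes1+b\otimes x\ \in\ eBe\otimes\End_L(W).$$
For $W,W'\in L[x]\md$, define
$$\HH(W,W')=\{\varphi\in eEe\otimes\Hom_L(W,W')\mid \varphi u_W=u_{W'}\varphi\},$$
where products are taken factor by factor. These spaces are the morphism spaces of a category, with identities $e\otimes1$.

\begin{lemma}\label{retract}
There are linear maps $\HH(W,W')\to\Hom_{L[x]}(W,W')$, $\varphi\mapsto\overline\varphi$, which preserve compositions and identities. If $W$ is indecomposable, the algebra $\HH(W,W)$ is local.
\end{lemma}

\begin{proof}
Write $\varphi\in\HH(W,W')$ as $\sum_is_i\otimes f_i$, where the $f_i$ form a basis of $\Hom_L(W,W')$ and $s_i\in eEe$. Since $ea=ae$, we have $[s_i,a_0]=[s_i,a]$. So the equation $\varphi u_W=u_{W'}\varphi$ reads
$$\sum_i[s_i,a]\otimes f_i=\sum_i\big(bs_i\otimes xf_i-s_ib\otimes f_ix\big).\eqno(\ast)$$
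Let $F$ be the span of the $s_i$. Comparing coefficients of the basis $(f_i)$, we find $[F,a]\subseteq bF+Fb\subseteq VF+FV$. By (\ref{stage})(2), all the $s_i$ lie in $S$, hence in $eSe$. We may therefore define
$$\overline\varphi=(\chi\otimes1)(\varphi)=\sum_i\chi(s_i)f_i,$$
and this rule preserves compositions and identities. By (\ref{minimal}), reducing $(\ast)$ modulo $U$ gives $0=(b+U)\otimes(x\overline\varphi-\overline\varphi x)$. As $b\notin U$, the map $\overline\varphi$ is $L[x]$-linear.

The kernel of $\HH(W,W)\to\End_{L[x]}(W)$ lies in $\rad(eSe)\otimes\End_L(W)$, so it is nilpotent. If $W$ is indecomposable, it follows that the finite-dimensional algebra $\HH(W,W)$ has no idempotents other than $0$ and $1$.
\end{proof}

\noindent{\bf Proof of Proposition (\ref{closed}):}
The terms of the minimal projective presentations of modules of a fixed dimension have bounded dimension, so they fall into finitely many isoclasses. Hence there are finite-dimensional projectives $P,Q$ such that the maps in $B=\Hom_A(P,\rad Q)$, seen as maps into $Q$, have infinitely many non-isomorphic cokernels. Make $B$ a bimodule over $E=\End_A(P)\times\End_A(Q)$ by $(f,g)u=gu$ and $u(f,g)=uf$. Conjugate elements have isomorphic cokernels, so $E^\times$ has infinitely many orbits and the preceding lemmas apply.

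The idempotent $e$ determines direct summands $P'$ of $P$ and $Q'$ of $Q$, with
$$eEe=\End_A(P')\times\End_A(Q'),\qquad eBe=\Hom_A(P',\rad Q').$$
Here $Q'\neq0$, because $b\neq0$. Thus $u_W$ is a morphism of $A$-modules $P'\otimes W\to Q'\otimes W$ with image in the radical. The space $\HH(W,W')$ consists of all pairs of $A$-morphisms $f:P'\otimes W\to P'\otimes W'$ and $g:Q'\otimes W\to Q'\otimes W'$ with $gu_W=u_{W'}f$.

Let $Y_0$ be the cokernel of $a_0\otimes1+b\otimes x:P'\otimes L[x]\to Q'\otimes L[x]$. Then $Y_0\otimes_{L[x]}W$ is the cokernel of $u_W$, which is non-zero if $W\neq0$. By projectivity, every morphism between two of these cokernels is induced by an element of $\HH(W,W')$.

Let $W,W'$ be indecomposable. The algebra $\End_A(Y_0\otimes_{L[x]}W)$ is a non-zero quotient of the local algebra $\HH(W,W)$, so $Y_0\otimes_{L[x]}W$ is indecomposable. Suppose that it is isomorphic to $Y_0\otimes_{L[x]}W'$. Lift an isomorphism and its inverse to $\varphi\in\HH(W,W')$ and $\psi\in\HH(W',W)$. Then $\psi\varphi$ maps to $1$ in that quotient, so it is invertible. Hence $\overline\psi\,\overline\varphi$ is invertible, $W$ is a direct summand of $W'$, and $W\cong W'$.

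To finish, choose $h\neq0$ annihilating the torsion of the finitely generated $L[x]$-module $Y_0$, and put $Y=(Y_0)_h$. It is free over $L[x]_h$, and $M(c,n)\cong Y_0\otimes_{L[x]}L[x]/(x-c)^n$ whenever $h(c)\neq0$.
\hfill$\square$

\section{Galois conjugates}\label{conj}

From now on $\Lambda$ has infinite representation type. By (\ref{bt}) and (\ref{base}), we can apply (\ref{closed}) to $A=L\otimes_k\Lambda$. In a basis of $Y$, the action of $\Lambda$ is a morphism of $k$-algebras $\rho:\Lambda\to M_r(L[x]_h)$. Fix a finite extension $K\subseteq L$ of $k$ such that
$$h\in K[x]\quad\hbox{and}\quad\rho(\Lambda)\subseteq M_r(K[x]_h).$$
By a \emph{parameter} we mean an element $c\in L$ with $h(c)\neq0$. An element $\lambda\in\Lambda$ acts on $M(c,n)=L^{rn}$ by the matrix $\rho(\lambda)(J_n(c))$, obtained by substituting the Jordan block $J_n(c)$ for $x$.

The group $\Gal(L/k)$ acts on the isoclasses of $A\md$: we obtain $\sigma M$ from $M$ by applying $\sigma$ to the entries of the matrices by which $\Lambda$ acts. This preserves dimension and indecomposability. The module $\sigma M(c,n)$ is given by the matrices $\rho^\sigma(\lambda)(J_n(\sigma c))$, where $\rho^\sigma$ results from applying $\sigma$ to coefficients and depends only on $\sigma|_K$. So, by (\ref{closed}),
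$$\hbox{if $\sigma$ fixes $K$ pointwise, then\quad}\sigma M(c',n)\cong M(c,n)\iff\sigma c'=c.\eqno(\ast\ast)$$
For the remaining $\sigma$, one polynomial condition excludes isomorphisms for all $n$ at once.

\begin{lemma}\label{separate}
For each $\sigma\in\Gal(L/k)$, there is a non-zero $f_\sigma\in L[x,y]$, depending only on $\sigma|_K$, with the following property. If $c,c'$ are parameters with $f_\sigma(c,\sigma c')\neq0$, then $M(c,n)\not\cong\sigma M(c',n)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
For $l,n\geq1$, make $H=\Hom_L(L^l,L^n)$ an $L[x,y]$-module, where $x$ is right multiplication by $J_l(c)$ and $y$ is left multiplication by $J_n(\sigma c')$. A morphism $M(c,l)\to\sigma M(c',n)$ is an $r\times r$ matrix $X$ with entries in $H$ such that
$$X\,\rho(\lambda)(J_l(c))=\rho^\sigma(\lambda)(J_n(\sigma c'))\,X$$
for all $\lambda$ in a basis of $\Lambda$. Clear denominators by a power of $h(x)h^\sigma(y)$, which acts invertibly on $H$. We get a linear system in $r^2$ unknowns from $H$, whose coefficient matrix $\Phi$ has entries in $L[x,y]$ and does not depend on $c,c',l,n$.

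Let $t$ be the rank of $\Phi$ over $L(x,y)$, and let $f_\sigma$ be a non-zero $t\times t$ minor (equal to $1$ if $t=0$). Once $f_\sigma$ is inverted, row and column operations bring $\Phi$ to the form $\left(\begin{smallmatrix}I_t&0\\0&0\end{smallmatrix}\right)$. Assume that $f_\sigma(c,\sigma c')\neq0$. Since $x-c$ and $y-\sigma c'$ are nilpotent on $H$, the polynomial $f_\sigma$ acts invertibly on $H$. Therefore
$$\dim_L\Hom_A(M(c,l),\sigma M(c',n))=(r^2-t)\,ln\qquad\hbox{for all }l,n.$$
This is additive in $l$. Hence the left exact functor $\Hom_A(-,\sigma M(c',n))$ is exact on the sequence
$$0\longrightarrow M(c,n)\longrightarrow M(c,n+1)\longrightarrow M(c,1)\longrightarrow0,$$
which is exact because $Y$ is free. An isomorphism $M(c,n)\to\sigma M(c',n)$ would thus extend to $M(c,n+1)$ and split the sequence. This is impossible, as $M(c,n+1)$ is indecomposable.
\end{proof}

\begin{proposition}\label{points}
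There is an infinite set $C$ of parameters such that, for all $c,c'\in C$, $n\geq1$ and $\sigma\in\Gal(L/k)$, an isomorphism $\sigma M(c',n)\cong M(c,n)$ forces $\sigma$ to fix $K$ pointwise and $\sigma c'=c$.
\end{proposition}

\begin{proof}
By $(\ast\ast)$, it is enough to force $\sigma$ to fix $K$. If $K=k$, take all parameters. So assume that $m=[K:k]>1$.

\medskip
\noindent\emph{Case 1: $k$ is infinite.}
Write $K=k(\omega)$, and let $\sigma$ run through the finitely many $k$-embeddings $K\to L$ other than the inclusion. By (\ref{separate}), it suffices to find distinct parameters $c_1,c_2,\ldots\in K$ with $f_\sigma(c_i,\sigma c_j)\neq0$ for all $i,j,\sigma$. Having chosen finitely many $c_i$, we look for the next one in the form $c=s+t\omega$ with $s,t\in k$, so that $\sigma c=s+t\,\sigma\omega$. We require that none of
$$h(c),\qquad c-c_i,\qquad f_\sigma(c,\sigma c),\qquad f_\sigma(c_i,\sigma c),\qquad f_\sigma(c,\sigma c_i)$$
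vanishes. Each is a non-zero polynomial in $s,t$ with coefficients in $L$. For the third, this holds because $\sigma\omega\neq\omega$ makes $(s,t)\mapsto(s+t\omega,s+t\,\sigma\omega)$ an invertible linear substitution. For the last two, it holds because $f_\sigma(c_i,\sigma c_i)\neq0$. Since $k$ is infinite, their product is non-zero at some point of $k^2$.

\medskip
\noindent\emph{Case 2: $k$ is finite.}
For each $j\geq1$ with $m^j>\deg h$, choose $c_j\in L$ of degree $m^j$ over $K$. It is a parameter; let $C$ be the set of these $c_j$. Let $\pi$ be the Frobenius automorphism over $k$. The integers $i$ with $\pi^iM(c_j,n)\cong M(c_j,n)$ form a subgroup $d\mathbb Z$, with $d\geq0$. By $(\ast\ast)$, we have $d\mathbb Z\cap m\mathbb Z=m^{j+1}\mathbb Z$, that is, $\operatorname{lcm}(d,m)=m^{j+1}$. Each prime divisor of $m$ occurs with larger exponent in $m^{j+1}$ than in $m$, so $d=m^{j+1}=[K(c_j):k]$.

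The module $\sigma M(c_j,n)$ depends only on the restriction of $\sigma$ to $K(c_j)$, which is a power of $\pi$. Thus the Galois orbit of the isoclass of $M(c_j,n)$ has exactly $m^{j+1}$ elements, and its stabilizer fixes $K(c_j)$ pointwise. Different values of $j$ give orbits of different sizes, and the claim follows.
\end{proof}

\section{The representation embedding}\label{emb}

\noindent{\bf Proof of Theorem (\ref{main}):}
Take $C$ as in (\ref{points}). Let $\Gamma$ be the localization of $K[x]$ at the set of polynomials with no root in $C$. It is a commutative, hence bounded, principal ideal domain. Up to units, its primes are the minimal polynomials $p$ over $K$ of the elements of $C$, and there are infinitely many of them. The indecomposables in $\Gamma\md$ are the modules $\Gamma/(p^n)=K[x]/(p^n)$, and $\Endol(\Gamma/(p^n))=n$. In particular, $\Gamma$ is not $e$-discrete.

Since $h$ is invertible in $\Gamma$, the morphism $\rho$ makes $Z=\Gamma^r$ a $\Lambda$-$\Gamma$-bimodule. The functor $G=Z\otimes_\Gamma-$ is $k$-linear and exact.

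Let $c\in C$ have minimal polynomial $p$ over $K$. Put $K'=K(c)$ and $N=G(\Gamma/(p^n))$. As $c$ is a simple root of $p$, the natural map $K[x]/(p^n)\to K'[x]/(x-c)^n$ is injective, and hence bijective by dimension. So $N$ is the space $(K')^{rn}$, on which $\lambda\in\Lambda$ acts by $\rho(\lambda)(J_n(c))$. Since $K'/k$ is separable, we get
$$L\otimes_kN\cong\bigoplus_\tau\tau M(c,n),\eqno(\dagger)$$
where $\tau$ runs through the $k$-embeddings $K'\to L$, each extended to an automorphism of $L$. The summands are indecomposable. They are pairwise non-isomorphic, because $\tau M(c,n)\cong\tau'M(c,n)$ implies, by (\ref{points}), that $\tau^{-1}\tau'$ fixes $K'$ pointwise.

Put $D=\End_\Lambda(N)/\rad\End_\Lambda(N)$. Since $k$ is perfect, $L\otimes_kD$ is semisimple. So it is the quotient of $\End_A(L\otimes_kN)=L\otimes_k\End_\Lambda(N)$ by its radical. By $(\dagger)$, this quotient is a product of $[K':k]$ copies of $L$, so $\dim_kD=[K':k]$. But the field $K'$ acts on $N$ by $\Lambda$-endomorphisms, so it embeds in $D$. Therefore $D=K'$. It follows that $N$ is indecomposable and
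$$\Endol(N)=\dim_{K'}N=rn=r\,\Endol(\Gamma/(p^n)).$$

Finally, suppose that $G(\Gamma/(p^n))\cong G(\Gamma/(q^l))$, where $q$ is the minimal polynomial over $K$ of $c'\in C$. Comparing endolengths gives $l=n$. By $(\dagger)$ and the Krull--Schmidt theorem, $M(c,n)\cong\sigma M(c',n)$ for some $\sigma$. By (\ref{points}), $c$ and $c'$ are conjugate over $K$, so $p=q$. Thus $G$ takes non-isomorphic indecomposables to non-isomorphic indecomposables. By the Krull--Schmidt theorem again, it reflects isomorphism classes.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary (\ref{ebt}):}
Take the modules $G(\Gamma/(p^n))$, where $p$ runs through the infinitely many primes of $\Gamma$.
\hfill$\square$

\begin{remark}
If $K=k$, for instance when $k$ is algebraically closed, the proof gives $\Gamma=k[x]_h$. In general it inverts infinitely many primes of $K[x]$, and then $\Gamma$ is not finitely generated as a $k$-algebra. Finite generation is not asserted in \cite[(1.6)]{BPS}; the construction there inverts a single element, but in a domain which may be non-commutative.
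\end{remark}

\end{document}
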